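# A short proof of the determinantal description of shift-invariant subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bracci and Gallardo-Gutiérrez proved that every shift-invariant subspace of $(H^2)^d$ is, up to an inner factor, a finite intersection of "determinantal bricks". We give a one-page proof that uses only orthogonal decomposition, Fourier coefficients and Cramer's rule. It shows that the inner factor can be omitted and that $d$ bricks, all taken from one matrix, suffice. The same method gives the explicit form of their theorem.

## 1. The theorem and what is new

Let $H^2$ be the space of functions in $L^2=L^2(\mathbb T)$ whose negative Fourier coefficients vanish. We identify these functions with their holomorphic extensions to the unit disc $\mathbb D$. Put $H^\infty=H^2\cap L^\infty$, so that $H^\infty H^2\subset H^2$. A function in $H^\infty$ is *inner* if it has modulus $1$ almost everywhere on $\mathbb T$. Integrals are taken with respect to normalized arc length.

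Fix $d\ge1$ and let $\mathbb H=(H^2)^d$, with elements written as rows $F=(f_1,\dots,f_d)$. The inner product and norm of $\mathbb C^d$ are written $(\cdot,\cdot)$ and $|\cdot|$. A subspace $N$ is *invariant* if it is closed and $zN\subset N$. The smallest invariant subspace containing a set $X$ is written $[X]$.

The following definitions are from [2]. Take an $m\times m$ matrix over $H^\infty$, one of its rows, and indices $1\le s_1<\dots<s_m\le d$. Replace that row by $(f_{s_1},\dots,f_{s_m})$ and take the determinant. The resulting map $L:\mathbb H\to H^2$ is a *determinantal operator*. If $\varphi$ is inner or $0$, the set $L^{-1}(\varphi H^2)$ is a *brick based on $\varphi$*. A finite intersection of bricks based on $\varphi$ is a *determinantal space* $\mathcal Q_\varphi$.

**Theorem A** (Bracci and Gallardo-Gutiérrez [2, Theorem 1.1]). *A closed subspace $N\ne\{0\}$ of $\mathbb H$ is invariant if and only if there are inner functions $\theta,\varphi$ and determinantal spaces $\mathcal Q_\varphi,\mathcal Q_0$ such that*
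$$N=\theta(\mathcal Q_\varphi\cap\mathcal Q_0)\qquad\text{or}\qquad N=\theta\,\mathcal Q_\varphi .$$

We prove the nontrivial direction in a sharper form.

**Theorem B.** *Let $N\neq\{0\}$ be an invariant subspace of $\mathbb H$. There are a $d\times d$ matrix $B$ over $H^\infty$, an integer $1\le k\le d$ and an inner function $\varphi$ such that*
$$N=\{F\in\mathbb H:\ L_jF\in\varphi H^2\ \text{ for } j\le k,\quad L_jF=0\ \text{ for } j>k\}.$$
*Here $L_jF$ is the determinant of $B$ with its $j$-th row replaced by $F$.*

### Previous work

Beurling [3] described the invariant subspaces for $d=1$. Lax [9] and Halmos [7] described them in higher multiplicity as ranges of inner matrix or operator functions. Theorem A describes them instead by scalar equations and divisibility conditions.

To my knowledge, the only proof of Theorem A in the literature is the one in [2]. It takes the Beurling–Lax theorem and inner–outer factorization as given. It then uses:

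- an approximate Bézout identity for inner functions (Lemma 2.3 there);
- a reduction to bounded vectors (Corollary 5.2);
- the density of $OM$ in $M$, for $M$ invariant and $O$ bounded and outer (Proposition 5.3);
- separate arguments for singular and nonsingular generating matrices (Section 6). The singular case needs an auxiliary subspace for each nonzero maximal minor in a fixed set of columns, and the closure of the sum of these subspaces.

### What is new

The proof below needs none of these four steps, and it does not use inner–outer factorization. Two observations replace them.

1. If the generators of $N$ are completed to a basis by coordinate vectors, one application of Cramer's rule gives both kinds of bricks, whatever the rank.
2. The generators can be chosen orthonormal at almost every point of the circle. The coefficients given by Cramer's rule are then automatically in $L^2$, so the determinant can be cancelled directly.

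The ingredients are classical. Lemma 1 is the Beurling–Lax theorem, with Halmos's wandering subspace proof [7]; see also [8]. Lemma 2 is a form of Smirnov's maximum principle [4, Theorem 2.11]. Cramer's rule is also used in [2], and determinants are a standard tool for inner and outer matrix functions [5, 8, 10]. We prove both lemmas in full.

Section 2 is the entire proof of Theorems A and B. Section 3 recovers the explicit formula [2, Theorem 6.1]. Section 4 contains three complements that the main proof does not need.

## 2. The proof

**Lemma 1.** *Let $N\ne\{0\}$ be an invariant subspace of $\mathbb H$. Then*
$$N=H^2b_1+\dots+H^2b_k$$
*for some $b_1,\dots,b_k\in N$, $1\le k\le d$, whose values are orthonormal in $\mathbb C^d$ almost everywhere on $\mathbb T$. In particular, their entries lie in $H^\infty$.*

*Proof.* Put $E=N\ominus zN$. Multiplication by $z$ is an isometry and $\bigcap_n z^nN=\{0\}$, so $N=E\oplus zE\oplus z^2E\oplus\cdots$. If $(b_j)$ is an orthonormal basis of $E$, the vectors $z^nb_j$, $n\ge0$, therefore form an orthonormal basis of $N$. Thus
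$$\int z^{n-m}\,(b_i(z),b_j(z))=\delta_{nm}\delta_{ij}\qquad(n,m\ge0).$$
So the integrable function $(b_i,b_j)$ has the same Fourier coefficients as the constant $\delta_{ij}$, and equals it almost everywhere. Hence there are at most $d$ vectors $b_j$. Expansion in the basis $(z^nb_j)$ gives the formula for $N$. ∎

The case $d=1$ shows that if $G\subset H^\infty$ contains a nonzero function, then $[G]=\varphi H^2$ with $\varphi$ inner. It also shows that a nonzero $g\in H^\infty$ is nonzero almost everywhere: every member of $[g]$ vanishes almost everywhere on the zero set of $g$, and $[g]$ contains an inner function.

**Lemma 2.** *Let $G\subset H^\infty$ and $[G]=\varphi H^2$, with $\varphi$ inner. A function $h\in L^2$ belongs to $H^2$ if and only if $gh\in\varphi H^2$ for all $g\in G$.*

*Proof.* "Only if" holds because $\bar\varphi g\in H^\infty$. Conversely, suppose $\bar\varphi gh\in H^2$ for all $g\in G$. The functional $f\mapsto\int z\bar\varphi hf$ is continuous on $H^2$ and vanishes at $z^ng$ for all $n\ge0$ and $g\in G$. So it vanishes on $[G]=\varphi H^2$. Taking $f=z^n\varphi$ gives $\int z^{n+1}h=0$ for all $n\ge0$, that is, $h\in H^2$. ∎

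**Proof of Theorem B.** Take $b_1,\dots,b_k$ from Lemma 1. At almost every point of $\mathbb T$, their values can be completed to a basis of $\mathbb C^d$ by $d-k$ coordinate vectors. There are only finitely many choices, so one choice $b_{k+1},\dots,b_d$ works on a set of positive measure.

Let $B$ have rows $b_1,\dots,b_d$. Then $\Delta=\det B$ is a nonzero element of $H^\infty$. Hence $\Delta\neq0$ almost everywhere, and $[\Delta]=\varphi H^2$ with $\varphi$ inner. By Cramer's rule, each $F\in\mathbb H$ has almost everywhere a unique expansion
$$F=h_1b_1+\dots+h_db_d,\qquad\text{and}\qquad \Delta h_j=L_jF .$$
By Lemma 1, $F\in N$ if and only if
$$\text{(i)}\ \ h_j=0\ \text{ for } j>k,\qquad\qquad\text{(ii)}\ \ h_j\in H^2\ \text{ for } j\le k .$$
Condition (i) says that $L_jF=0$ for $j>k$. When it holds, orthonormality gives $|h_1|^2+\dots+|h_k|^2=|F|^2$, so every $h_j$ is in $L^2$. By Lemma 2 with $G=\{\Delta\}$, condition (ii) then says that $L_jF\in\varphi H^2$ for $j\le k$. ∎

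**Proof of Theorem A.** If $N$ is invariant, Theorem B gives $N=\mathcal Q_\varphi\cap\mathcal Q_0$ when $k<d$, and $N=\mathcal Q_\varphi$ when $k=d$. Take $\theta=1$.

Conversely, a determinantal operator has the form $F\mapsto\sum c_if_i$ with $c_i\in H^\infty$, so it is bounded and commutes with multiplication by $z$. Hence bricks and their intersections are invariant. Multiplication by $\theta$ is an isometry commuting with $z$, so it takes invariant subspaces to invariant subspaces. ∎

## 3. The explicit formula

Theorem 6.1 of [2] specifies the bricks in terms of a given matrix whose rows generate $N$. The same two lemmas prove this formula for any such matrix.

Let $A$ be a nonzero $n\times d$ matrix over $H^\infty$, with rows $a_1,\dots,a_n$. Let $r$ be its *rank*, the largest size of a minor that is not identically zero. This equals $\max_{\lambda\in\mathbb D}\operatorname{rank}A(\lambda)$, and it is also the rank over the field of meromorphic functions on $\mathbb D$.

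Let $\mathcal R(A)$ be the set of $F\in\mathbb H$ such that adjoining the row $F$ to $A$ does not raise the rank. If $r=d$, then $\mathcal R(A)=\mathbb H$. Otherwise $\mathcal R(A)$ is a determinantal space $\mathcal Q_0$, defined by the vanishing of the minors of size $r+1$ that involve the new row.

Fix any set $J$ of $r$ columns that contains a nonzero minor of size $r$. We use the following notation.

- For a set $I$ of $r$ rows, $\Delta_I$ is the minor in rows $I$ and columns $J$.
- $\mathcal I$ is the family of those $I$ with $\Delta_I\not\equiv0$.
- $L_{I,j}F$ is the determinant obtained from $\Delta_I$ by replacing its $j$-th row with $(f_s)_{s\in J}$.
- $\varphi$ is an inner function with $[\Delta_I:I\in\mathcal I]=\varphi H^2$.

An inner function $\psi$ divides all the $\Delta_I$ exactly when $\varphi H^2\subset\psi H^2$. So $\varphi$ is the greatest common inner divisor of these minors, as in [2].

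**Theorem C.** *With this notation,*
$$[a_1,\dots,a_n]=\mathcal R(A)\ \cap\bigcap_{I\in\mathcal I}\ \bigcap_{j=1}^r L_{I,j}^{-1}(\varphi H^2).$$

*Proof.* Call the left side $N$ and the right side $M$. The space $M$ is invariant. It contains each row $a_i$, because $L_{I,j}a_i$ is either $0$ or $\pm\Delta_{I'}$ for some $I'\in\mathcal I$. Hence $N\subset M$.

Let $F\in M$ and $I=\{i_1<\dots<i_r\}\in\mathcal I$. Since $F\in\mathcal R(A)$, it is a combination of $a_{i_1},\dots,a_{i_r}$ with meromorphic coefficients. Cramer's rule in the columns $J$ gives
$$\Delta_IF=\sum_{j=1}^r(L_{I,j}F)\,a_{i_j}\in\varphi N. \tag{1}$$
Here we used $H^2a_i\subset N$, which holds because $a_i$ is bounded and polynomials are dense in $H^2$.

Take $b_1,\dots,b_k$ for $N$ from Lemma 1. Since $\Delta_I\ne0$ almost everywhere, (1) shows that $F$ lies almost everywhere in their pointwise span. So $F=\sum_l h_lb_l$ with $h_l=(F,b_l)\in L^2$. Comparing coefficients in (1) gives $\Delta_Ih_l\in\varphi H^2$ for every $I\in\mathcal I$. By Lemma 2, each $h_l$ is in $H^2$, so $F\in N$. ∎

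To obtain [2, Theorem 6.1] as stated there, let $A$ be a Beurling–Lax matrix of $N$. We need only that $A$ is a $d\times d$ matrix over $H^\infty$ whose rows generate $N$. Write $A=\phi_A\hat A$, where $\phi_A$ is the greatest common inner divisor of the entries. Then $N=\phi_A[\hat a_1,\dots,\hat a_d]$, and we apply Theorem C to $\hat A$.

If $r=d$, there is only one $I$, and the result is the formula $N=\mathcal N_A$ of [2]. If $r<d$, it is the formula $N=\mathcal N_{A,J}$ of [2], for every admissible $J$.

## 4. Complements

### 4.1. The number of bricks in Theorem B is optimal

The subspace $z\mathbb H$ is not an intersection of fewer than $d$ bricks. It has codimension $d$, so it suffices to show that every brick $Q=L^{-1}(\psi H^2)$ containing it has codimension at most $1$.

If $\psi=0$, then $zLF=0$ for all $F$, so $Q=\mathbb H$. If $\psi$ is inner, then $g_F=\bar\psi zLF$ lies in $H^2$ for all $F$, and $Q$ is the kernel of the functional $F\mapsto g_F(0)$.

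### 4.2. Maximal invariant subspaces

The application of Theorem A in [2, Theorem 1.2] is the following result, which is attributed there to Atzmon [1]; see also [6]. It too has a short proof. The use of divisors of an annihilating inner function is a standard device from the theory of $C_0$ contractions [10].

**Proposition D.** *Every maximal proper invariant subspace $N$ of $\mathbb H$ has codimension $1$.*

*Proof.* Since $\{0\}\subsetneq z\mathbb H\subsetneq\mathbb H$, we have $N\ne\{0\}$. Take $b_1,\dots,b_k$ from Lemma 1. Suppose that, for some $\lambda\in\mathbb D$, a nonzero $v\in\mathbb C^d$ is orthogonal to all the $b_j(\lambda)$. Then $N$ lies in the invariant hyperplane $\{F:(F(\lambda),v)=0\}$, and equals it by maximality.

Otherwise $k=d$, and $\Delta=\det B$ is an inner function without zeros in $\mathbb D$. Cramer's rule gives $\Delta\mathbb H\subset N$. Fix a holomorphic logarithm of $\Delta$ and put $\psi_n=\exp(\frac1n\log\Delta)$. These functions are inner, and
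$$\|\psi_n-1\|^2=2-2\operatorname{Re}\psi_n(0)\to0 .$$

The invariant subspace $\{F\in\mathbb H:\psi_nF\in N\}$ contains $N$. If it equalled $N$, we could cancel $\psi_n$ repeatedly from $\psi_n^nF\in N$ and conclude that every $F$ lies in $N$. So it equals $\mathbb H$. Thus $\psi_nv\in N$ for every constant vector $v$. Letting $n\to\infty$ shows that $N$ contains all constant vectors. Hence $N=\mathbb H$, a contradiction. ∎

### 4.3. The description fails in infinite multiplicity

The introduction of [2] asks whether the description persists for $d=\infty$, if infinitely many intersections are allowed and determinantal operators are replaced by bounded operators intertwining the shifts. The following example shows that it does not. I know of no earlier statement of this answer.

Let $K=L^2[0,\frac12]$, with variable $x$, and let $H^2(K)$ be the $K$-valued Hardy space. Define
$$\pi:H^2(K)\to K,\qquad \pi\Big(\sum_n z^nv_n\Big)=\sum_n x^nv_n .$$
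This map is bounded by the Cauchy–Schwarz inequality, and $\pi(zF)=x\,\pi(F)$. So $N=\ker\pi$ is invariant. For $f\in H^2$ and $v\in K$ we have $\pi(f(z)v)=f(x)v$, and therefore
$$f(z)v-f(x)v\in N. \tag{2}$$

**Proposition E.** *The subspace $N$ is not of the form $\theta\bigcap_\alpha R_\alpha^{-1}(\psi_\alpha H^2)$, where $\theta$ is inner, each $\psi_\alpha$ is inner or $0$, and each $R_\alpha:H^2(K)\to H^2$ is a bounded operator commuting with multiplication by $z$.*

*Proof.* Let $R:H^2(K)\to H^2$ be bounded and commute with $z$. Approximating $f\in H^2$ by its Taylor polynomials and evaluating at points of $\mathbb D$ gives $R(f(z)v)=f\,Rv$ for $v\in K$. The vectors $z^nv$ span a dense subspace, so $R$ commutes with multiplication by every function in $H^\infty$.

Suppose that $RN\subset\psi H^2$, with $\psi$ inner or $0$. We claim that $Rv\in\psi H^2$ for all $v\in K$, and hence that $R^{-1}(\psi H^2)=H^2(K)$.

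If $\psi=0$, then (2) gives
$$\|Rv\|=\|R(z^nv)\|=\|R(x^nv)\|\le2^{-n}\|R\|\,\|v\|$$
for all $n$, so $Rv=0$. If $\psi$ is inner, then (2) with $f=\psi$ gives $R(\psi(x)v)\in\psi H^2$. The vectors $\psi(x)v$ are dense in $K$, because $\psi$ has only finitely many zeros in $[0,\frac12]$. This proves the claim.

If $N$ had the stated form, then $R_\alpha N\subset\theta\psi_\alpha H^2\subset\psi_\alpha H^2$ for each $\alpha$. The claim would give $N=\theta H^2(K)$. But $\pi(\theta(z)v)=\theta(x)v\ne0$ for $v\ne0$, a contradiction. ∎

## References

[1] A. Atzmon, *Maximal, minimal, and primary invariant subspaces*, J. Funct. Anal. 185 (2001), 155–213.

[2] F. Bracci and E. A. Gallardo-Gutiérrez, *Invariant subspaces for finite index shifts in Hardy spaces*, arXiv:2411.01933.

[3] A. Beurling, *On two problems concerning linear transformations in Hilbert space*, Acta Math. 81 (1949), 239–255.

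[4] P. L. Duren, *Theory of $H^p$ Spaces*, Academic Press, 1970.

[5] L. Ephremidze and E. Lagvilava, *Remark on outer analytic matrix-functions*, Proc. A. Razmadze Math. Inst. 152 (2010), 29–32.

[6] K. Guo, W. He and S. Hou, *Maximal invariant subspaces for a class of operators*, Ark. Mat. 48 (2010), 323–333.

[7] P. R. Halmos, *Shifts on Hilbert spaces*, J. Reine Angew. Math. 208 (1961), 102–112.

[8] H. Helson, *Lectures on Invariant Subspaces*, Academic Press, 1964.

[9] P. D. Lax, *Translation invariant spaces*, Acta Math. 101 (1959), 163–178.

[10] B. Sz.-Nagy and C. Foiaş, *Harmonic Analysis of Operators on Hilbert Space*, North-Holland, 1970.
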